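\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\calclayout

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\K{\mathbb{K}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\lA{\mathcal{A}}
\def\lG{\mathcal{G}}
\def\lH{\mathcal{H}}
\def\lN{\mathcal{N}}
\def\lO{\mathcal{O}}
\def\lV{\mathcal{V}}
\def\lW{\mathcal{W}}
\def\Her{\mathrm{Her}}
\def\ve{\mathsf{e}}
\def\re{\operatorname{Re}}
\def\tr{\operatorname{tr}}
\def\dv{\operatorname{div}}
\def\scp#1#2{\langle\, #1 \mid #2 \,\rangle}
\def\iscp#1#2{[\, #1 \mid #2 \,]}

\begin{document}

\title{The G-closure of Friedrichs systems}
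\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all operators that arise by homogenisation from classical Friedrichs systems with uniformly bounded coefficients, the principal part being allowed to oscillate. For at least two variables and two unknowns, an operator is a weak limit of solution operators if and only if it satisfies two inequalities: a coercivity estimate, and a commutator estimate for matrix-valued Lipschitz weights. All limits are generated by uniformly small perturbations of an explicit periodic system. For a fixed principal part with constant coefficients we also find the exact algebraic condition under which memory effects are absent.
\end{abstract}

\maketitle

\textbf{MSC2020}: 35B27, 35F45, 47B47, 47F05

\textbf{Keywords}: $G$-convergence, $G$-closure, Friedrichs systems, Memory effects, Operator Lipschitz functions

\section{Introduction}

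A homogenisation theory for a class of equations has two tasks. It has to show that solution operators converge along subsequences, and it has to describe the set of their limits, the \emph{$G$-closure} of the class. For uniformly elliptic equations in divergence form the limit is an equation of the same kind \cite{Sp,MT}. For first-order equations it is not: Tartar \cite{T89,T90} showed that oscillating coefficients create nonlocal terms, and raised the problem of finding the class to which the effective equations belong. Here we solve this problem for the symmetric positive systems of Friedrichs \cite{Fr},
\[
\sum_{k=1}^d\partial_k(A_ku)+Cu=f\,,
\]
a form which accommodates elliptic, parabolic, hyperbolic and mixed type problems.

The homogenisation of Friedrichs systems was initiated by Burazin and Vrdoljak \cite{BV}. Burazin, Erceg and Waurick \cite{BEW} removed a compactness hypothesis from that work and proved that, for a fixed principal part $L$ and a fixed boundary condition, the operators $L+C_n$ $G$-converge along a subsequence to $L+C$, with $C$ a bounded and possibly nonlocal operator. They do not determine when $C$ is local. Moreover, in \cite[Subsection 2.1]{BEW} they leave open what happens when the principal part varies too: is the limit of the solution operators invertible, and does its inverse come from an abstract Friedrichs operator?

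Our main result, Theorem \ref{thm:main}, allows all coefficients and the boundary condition to vary. Let there be at least two variables and at least two unknowns. Then a bounded operator $S$ on $L^2$ is a weak limit of solution operators of Friedrichs systems with uniformly bounded coefficients if and only if, for some $c$,
\[
\|Sf\|^2+\|f\|_{H^{-1}}^2\le c\re\scp{Sf}{f}\,,\qquad
|\re\scp{(SF)W}{F}|\le c\,\|W\|_{1,\infty}\re\scp{SF}{F}\,.
\]
Here $F$ is any finite family of right-hand sides and $W$ is any Hermitian matrix-valued test function acting on that family. Both inequalities are elementary energy estimates. The content of the theorem is that nothing else survives homogenisation.

It follows that the limit is always the inverse of an $m$-accretive operator, but in general not of an abstract Friedrichs operator. Every nonlocal operator $L+C$ of \cite[Section 5]{BEW} is a limit of local systems, and so are second-order elliptic systems and fractional Laplacians. The operator $1+ia(D)$ is a limit precisely when the real symbol $a$ is operator Lipschitz. This excludes the half-wave operator, and shows that scalar weights $W$ do not suffice. As a complement, Theorem \ref{thm:local} settles the question of locality for a fixed principal part with constant coefficients.

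Let us place these results among earlier ones. Nonlocal effective equations have been computed for particular first-order problems \cite{T89,T90,AHZ,E}, and conditions are known under which a scalar transport equation keeps its form, see \cite{Br} and its references. The operator-theoretic approach of \cite{W,BFSW,BBC} admits nonlocal coefficients or derivatives from the outset, while the differential operators stay fixed. Closest in spirit are the theorems of Camar-Eddine and Seppecher \cite{CS1,CS2}, which identify the closures of the diffusion and elasticity functionals in three dimensions. They concern symmetric problems and rely on unbounded contrast. Our problems are not symmetric and our coefficients stay bounded. We know of no earlier description of the closure for first-order systems.

Three ideas in the proof are borrowed. Nonlocality is represented by hidden variables, as in \cite{T89,AHZ,FS}. Their Gram matrices are found by separating convex cones, as in Agler's realisation theory \cite{Ag}. Approximate solutions are given by a two-scale ansatz \cite{BLP}. The main new ingredient is Theorem \ref{thm:cell}. It says that in a suitable periodic medium, small divergence-free perturbations of the principal part can drive any number of oscillating fields in any way that conserves their means and their mutual energies.

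We do not determine the closure for prescribed numerical bounds on the coefficients, nor for systems required to be evolution equations in a given variable. Scalar equations obey further constraints (Remark \ref{rem:sharp}) and are not covered.

Section \ref{sec:G} fixes the setting and states the main theorem. Section \ref{sec:cell} treats the cell problem, and Section \ref{sec:proof} contains the proof of the main theorem. Examples and the locality criterion are given in Section \ref{sec:ex}.

\section{G-convergence and classical Friedrichs operators}\label{sec:G}

\subsection{Classical Friedrichs operators}

Let $\K\in\{\R,\C\}$ and $\T=\R/\Z$. Throughout, $\Omega$ is either the torus $\T^d$ or a bounded open subset of $\R^d$ with Lipschitz boundary. In the second case we may assume, after a dilation and a translation, that $\overline\Omega\subseteq(0,1)^d$, and we regard $\Omega$ as a subset of $\T^d$. We put $\lH=L^2(\Omega;\K^r)$. The space $H^{-1}$ is the dual of $H^1_0$, the latter normed by $(\|u\|^2+\|\nabla u\|^2)^{1/2}$. On the torus $H^1_0=H^1$ and $C_c^\infty=C^\infty$.

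We write $\Her_N$ for the Hermitian $N\times N$ matrices over $\K$, $\ve_j$ for standard basis vectors, and $|X|$ for the Hilbert--Schmidt norm. Supremum norms of matrix functions refer to the operator norm, and $\|W\|_{1,\infty}$ is the maximum of $\|W\|_\infty$ and the $\|\partial_kW\|_\infty$. An element of $\lH^N$ is written as an $r\times N$ matrix function $F=(f_1,\dots,f_N)$. Operators on $\lH$ act on it column by column, and $\scp UF=\int_\Omega\tr(F^*U)$.

Let $A_1,\dots,A_d\in W^{1,\infty}(\Omega;\Her_r)$ and $C\in L^\infty(\Omega;\K^{r\times r})$, and put $\dv A=\sum_k\partial_kA_k$. Assume that for some $\mu,M>0$
\begin{equation}\label{eq:bounds}
C+C^*+\dv A\ge2\mu\,,\qquad \|A_k\|_\infty,\ \|\dv A\|_\infty,\ \|C\|_\infty\le M\,.
\end{equation}
Set $L_1u=\sum_k\partial_k(A_ku)$ and $T_1=L_1+C$. The graph space is $\lW=\{u\in\lH:L_1u\in\lH\}$, and $\lW_0$ is the closure of $C_c^\infty(\Omega;\K^r)$ in it. The boundary form is
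\begin{equation}\label{eq:form}
\iscp uv=\scp{L_1u}{v}+\scp{u}{L_1v}-\scp{(\dv A)u}{v}\,,\qquad u,v\in\lW\,.
\end{equation}
A subspace $\lV\subseteq\lW$ satisfies condition (V) if $\lV^{[\perp][\perp]}=\lV$ and the form is non-negative on $\lV$ and non-positive on $\lV^{[\perp]}$. Here $[\perp]$ denotes the orthogonal complement with respect to \eqref{eq:form}. We use the following known facts.

\begin{theorem}\label{thm:known}
\begin{enumerate}
\item[i)] Compactly supported elements of $\lW$ belong to $\lW_0$, and $\iscp uv=0$ for $u\in\lW_0$, $v\in\lW$.
\item[ii)] If $\lV$ satisfies {\rm(V)}, then $\lW_0\subseteq\lV$, the operator $T_1|_\lV:\lV\to\lH$ is bijective, and $\mu\|u\|^2\le\re\scp{T_1u}{u}$ on $\lV$.
\item[iii)] Every subspace of $\lW$ on which the form is non-negative is contained in a subspace satisfying {\rm(V)}.
\end{enumerate}
\end{theorem}

The first claim in i) is Friedrichs' mollifier lemma. For the rest of i) and for ii) see \cite{EGC,ABCE}. Part iii) follows from Zorn's lemma and \cite[Theorem 2(b)]{AB}; see also \cite[Section 3]{BEW}. We call $T=T_1|_\lV$, with $\lV$ satisfying (V), a \emph{Friedrichs operator}. On the torus $\lW_0=\lV=\lW$, so no boundary condition is involved.

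\subsection{The set of G-limits}

\begin{definition}
A sequence $(T_n)_n$ of Friedrichs operators is \emph{bounded} if its coefficients satisfy \eqref{eq:bounds} with $\mu$ and $M$ independent of $n$. It has the \emph{$G$-limit} $S\in\mathcal L(\lH)$ if $T_n^{-1}f\rightharpoonup Sf$ in $\lH$ for every $f\in\lH$.
\end{definition}

Since $\|T_n^{-1}\|\le1/\mu$, every bounded sequence has a subsequence with a $G$-limit. We refer to the solution operator $S$, rather than to its inverse, because invertibility is part of the question.

\begin{definition}
For $c\ge1$, let $\lG_c$ be the set of all $S\in\mathcal L(\lH)$ such that
\begin{align}
\|Sf\|^2+\|f\|_{H^{-1}}^2&\le c\re\scp{Sf}{f}\,,\tag{G1}\\
|\re\scp{(SF)W}{F}|&\le c\,\|W\|_{1,\infty}\re\scp{SF}{F}\tag{G2}
\end{align}
for all $f\in\lH$, $N\in\mathbb N$, $F\in\lH^N$ and $W\in C_c^\infty(\Omega;\Her_N)$.
\end{definition}

\begin{theorem}[\textbf{The G-closure}]\label{thm:main}
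Let $d\ge2$ and $r\ge2$. An operator $S\in\mathcal L(\lH)$ is the $G$-limit of a bounded sequence of Friedrichs operators if and only if $S\in\lG_c$ for some $c$. More precisely:
\begin{enumerate}
\item[i)] The $G$-limit of a bounded sequence lies in $\lG_c$, with $c$ depending only on $d$, $\mu$ and $M$.
\item[ii)] There are $\alpha_0>0$ and smooth real symmetric matrix functions $B_0\ge0$, $B_1,\dots,B_d$ on $\T^2$, depending only on $d$ and $r$, with the following property. If $0<\alpha\le\alpha_0/c$, then every $S\in\lG_c$ is the $G$-limit of Friedrichs operators with smooth coefficients satisfying
\[
\dv A^n=0\,,\qquad \|A^n_k-B_k(m_nx')\|_\infty\to0\,,\qquad C^n=\alpha+\alpha^{-1}B_0(m_nx')\,,
\]
where $x'=(x_1,x_2)$ and $m_n\to\infty$ are integers.
\end{enumerate}
\end{theorem}

If $\Omega\ne\T^d$, the boundary conditions in ii) depend on $n$ and are in general nonlocal, as (V) permits. The periodic case shows that the phenomenon is not caused by them. The proof is given in Section \ref{sec:proof}. We record a first consequence.

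\begin{corollary}
Every $G$-limit of a bounded sequence is the inverse of a densely defined $m$-accretive operator. Each set $\lG_c$ is compact in the weak operator topology.
\end{corollary}

\begin{proof}
By (G1), $\re\scp{Sf}{f}>0$ for $f\neq0$. Hence $S$ is injective with dense range. Its inverse is accretive and has $0$ in its resolvent set, so it is $m$-accretive. Finally, (G1) gives $\|S\|\le c$, and both conditions pass to weak limits.
\end{proof}

\section{A cell problem}\label{sec:cell}

In this section and the next, $d,r\ge2$. We first define the matrices $B_k$. Let $\Gamma=\{0,\frac12\ve_1,\dots,\frac12\ve_{r-1}\}\subseteq\R^{r-1}$. Fix smooth functions
\[
\gamma:\T\to\R^{r-1}\,,\qquad b_0:\T\to[0,1]\,,\qquad b=(b_1,\dots,b_d):\T\to[-1,1]^d
\]
such that $|\gamma|\le\frac12$, the functions $b_1,b_2$ have finitely many zeros, and the following holds. For every $(g,j,\sigma)\in\Gamma\times\{0,1\}\times\{\pm1\}^d$ there is an open interval, called a \emph{plateau}, on which $(\gamma,b_0,b)=(g,j,\sigma)$. There is one more open interval $J_*\subseteq(0,1)$, disjoint from the plateaus, on which $\gamma=0$ and $b_0=0$. Such functions are obtained by joining the prescribed values along straight segments.

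On $Y=\T^2$ define the $r\times1$ and $r\times(r-1)$ matrix functions
\[
p_1(y_1)=\begin{pmatrix}1\\ \gamma(y_1)\end{pmatrix},\qquad
p_2(y_2)=\begin{pmatrix}\gamma(y_2)^\top\\ I_{r-1}\end{pmatrix}.
\]
The square matrix $(p_1\ p_2)$ is within distance $\frac12$ of the identity in operator norm, hence invertible. Put
\[
B_1=b_1(y_2)\,p_2p_2^\top\,,\qquad B_k=b_k(y_1)\,p_1p_1^\top\quad(k=0,2,\dots,d)\,.
\]
Since $\partial_1B_1=\partial_2B_2=0$, the operator
\[
\lA v=B_1\partial_1v+B_2\partial_2v=b_1p_2\,\partial_1(p_2^\top v)+b_2p_1\,\partial_2(p_1^\top v)
\]
is formally skew-adjoint. As $b_1,b_2\ne0$ almost everywhere, its distributional kernel $\lN$ in $L^2(Y;\K^r)$ consists of the functions with
\begin{equation}\label{eq:profiles}
p_1^\top v=z_1(y_1)\,,\qquad p_2^\top v=z_2(y_2)\,.
\end{equation}
The \emph{profiles} $z_1,z_2$ may be chosen freely and determine $v$. We use the same terminology for matrix functions with columns in $\lN$. Such a function is called \emph{plain} if it is smooth and real and its profiles vanish on $J_*$.

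\begin{lemma}\label{lem:blocks}
\begin{enumerate}
\item[i)] There are plain $r\times r$ matrix functions $\Phi,\Phi_0,\dots,\Phi_d$ such that
\[
\int_Y\Phi=I_r\,,\quad\int_YB_k\Phi=0\,,\quad\int_Y\Phi_l=0\,,\quad\int_YB_k\Phi_l=\delta_{kl}I_r\qquad(0\le k,l\le d)\,,
\]
and $B_0\Phi=B_0\Phi_1=\dots=B_0\Phi_d=0$.
\item[ii)] There is a finite set $\lO\subseteq\R^d$, whose convex hull contains all $\pm\frac12\ve_k$, and for each $\omega\in\lO$ an infinite-dimensional real vector space $\lN_\omega$ of plain functions $\varphi:Y\to\R^r$ with
\[
B_0\varphi=0\,,\qquad\int_Y\varphi^\top B_k\varphi=\omega_k\int_Y|\varphi|^2\quad(1\le k\le d)\,.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
i) Consider the map $v\mapsto(\int v,\int B_1v,\dots,\int B_dv)\in(\R^r)^{d+1}$ on the plain vector functions with $B_0v=0$. Let $\vartheta$ be a smooth bump of integral one supported in the plateau $(g,0,\sigma)$, and let $p_i[g]$ be the value of $p_i$ there. The profiles $(\vartheta,0)$ and $(0,\vartheta\xi)$, $\xi\in\R^{r-1}$, give the images
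\[
(a_g,\,0,\,\sigma_2p_1[g],\dots,\sigma_dp_1[g])\qquad\text{and}\qquad(a'_g\xi,\,\sigma_1p_2[g]\xi,\,0,\dots,0)\,,
\]
where $a_g$ and $a'_g$ do not depend on $\sigma$. Linear combinations over $\sigma$ isolate each entry. The vectors $p_1[g]$ span $\R^r$, and so do the vectors $p_2[g]\xi$. With $\bar\gamma=\int_\T\gamma$, the matrix
\[
(a_0\ \,a_0')=\begin{pmatrix}1&-\bar\gamma^\top\\-\bar\gamma&I_{r-1}\end{pmatrix}
\]
is invertible. So the map is onto, which yields $\Phi,\Phi_1,\dots,\Phi_d$. If $\vartheta$ is instead supported in a plateau $(g,1,\sigma)$, the profiles $(\vartheta,0)$ give $\int B_0v=p_1[g]$. We obtain $\Phi_0$ by combining such functions and removing their other moments with $\Phi,\Phi_1,\dots,\Phi_d$.

ii) Let $z$ be any smooth real function supported in the plateau $(0,0,\sigma)$. The profiles $(z,0)$ give $|\varphi|^2=(1+|\gamma(y_2)|^2)z(y_1)^2$, and the claim holds with $\omega=\kappa_1(0,\sigma_2,\dots,\sigma_d)$, where $1/\kappa_1=1+\int|\gamma|^2$. Likewise the profiles $(0,z\ve_1)$ give $\omega=\kappa_2\sigma_1\ve_1$, where $1/\kappa_2=1+\int\gamma_1^2$. Both $\kappa_1$ and $\kappa_2$ are at least $\frac12$.
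\end{proof}

For $\Psi\in C^\infty(Y;\Her_r)$ put
\[
\{\Psi,v\}=\partial_2\Psi\,\partial_1v-\partial_1\Psi\,\partial_2v\,.
\]
This is a first-order operator in $v$ with Hermitian, divergence-free coefficients. Fix an open interval $J$ with $\overline J\subseteq J_*$. Given $N$, define the row vector
\[
\phi(s)=(s^{n_1},\dots,s^{n_N})\,,\qquad n_j=3^j\,.
\]

\begin{theorem}\label{thm:cell}
Let $v\in C^\infty(Y;\K^{r\times N})$ have columns in $\lN$, and suppose that on $J$ its profiles are $z_1=\eta\phi$ and $z_2=\eta\ve_1\phi$ for some $\eta>0$. Let $g\in L^2(Y;\K^{r\times N})$ satisfy
\begin{equation}\label{eq:compat}
\int_Yg=0\,,\qquad\int_Y(v^*g+g^*v)=0\,.
\end{equation}
Then for every $\delta>0$ there are $\psi\in C^\infty(Y;\K^{r\times N})$ and $\Psi\in C^\infty(Y;\Her_r)$ with
\[
\|\lA\psi+\{\Psi,v\}-g\|_{L^2(Y)}<\delta\,.
\]
\end{theorem}

\begin{proof}
By scaling we may take $\eta=1$. Let $w\in L^2(Y;\K^{r\times N})$ be orthogonal, for the real inner product $\re\int_Y\tr(w^*\,\cdot\,)$, to all $\lA\psi+\{\Psi,v\}$. We show that $w=vX+a$ with constant $X\in\Her_N$ and $a\in\K^{r\times N}$. By \eqref{eq:compat}, $g$ is orthogonal to every such $w$, and the theorem follows. Derivatives of $w$ are understood as distributions; they are only multiplied by smooth functions.

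\smallskip\noindent\textbf{Step I.} Varying $\psi$ shows that the columns of $w$ lie in $\lN$. Let $\zeta_1,\zeta_2$ be its profiles. Varying $\Psi$ and integrating by parts shows that the Hermitian part of $\partial_2v\,\partial_1w^*-\partial_1v\,\partial_2w^*$ vanishes:
\[
\partial_2v\,\partial_1w^*+\partial_1w\,\partial_2v^*-\partial_1v\,\partial_2w^*-\partial_2w\,\partial_1v^*=0\,.
\]
Multiply by $p_1^\top$ on the left and by $p_2$ on the right. Since $p_1^\top\partial_2v=p_1^\top\partial_2w=0$, we obtain, with $D_i=p_i^\top\partial_i$,
\begin{equation}\label{eq:key}
D_1w\,(D_2v)^*=D_1v\,(D_2w)^*\,.
\end{equation}
This identity is preserved if we subtract from $w$ a constant or a function $vX$ with $X\in\Her_N$. Since $\gamma=0$ on $J$, \eqref{eq:profiles} gives
\begin{align}
D_1w&=\zeta_1'(y_1)-\gamma'(y_1)^\top\zeta_2(y_2)\,,&D_2w&=\zeta_2'(y_2)&&\text{on }\T\times J\,,\label{eq:strip1}\\
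D_1w&=\zeta_1'(y_1)\,,&D_2w&=\zeta_2'(y_2)-\gamma'(y_2)\zeta_1(y_1)&&\text{on }J\times\T\,,\label{eq:strip2}
\end{align}
and the same formul\ae{} hold for $v$ with $z_1,z_2$.

\smallskip\noindent\textbf{Step II.} On $J\times J$, identity \eqref{eq:key} reads
\[
\zeta_1'(y_1)\,\phi'(y_2)^\top\ve_1^\top=\phi'(y_1)\,\zeta_2'(y_2)^*\,.
\]
The components of $\phi'$ are linearly independent on $J$. Testing in $y_2$ against a dual family shows that $\zeta_1'=\phi'X$ on $J$ for a constant $N\times N$ matrix $X$. Substituting back gives $\zeta_2'=\ve_1\phi'X^*$ on $J$. After subtracting $v(X+X^*)/2$ from $w$, we may assume $X^*=-X$.

\smallskip\noindent\textbf{Step III.} We show that $X=0$. On $\T\times J$ we have $D_2w=(D_2v)X^*$, so \eqref{eq:key} becomes
\begin{equation}\label{eq:key2}
\bigl(D_1w-(D_1v)X\bigr)\,\phi'(y_2)^\top=0\,.
\end{equation}
On $J$, the function $\zeta_2-z_2X$ equals $-2\ve_1\phi X$ plus a constant. By \eqref{eq:strip1} the bracket in \eqref{eq:key2} is therefore $h(y_1)+2\gamma_1'(y_1)\phi(y_2)X$, where $h$ is a distribution with values in row vectors. As $\gamma_1$ is not constant, testing in $y_1$ yields a constant row vector $h_0$ with
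\[
\phi X(\phi')^\top+h_0(\phi')^\top=0\quad\text{on }J\,.
\]
The first term contains only the odd powers $s^{n_i+n_j-1}$ and the second only even powers. The sum $n_i+n_j$ determines the set $\{i,j\}$. Hence $X_{ii}=0$, and $n_jX_{ij}+n_iX_{ji}=0$ for $i\ne j$. Since $|X_{ij}|=|X_{ji}|$ and $n_i\neq n_j$, we get $X=0$.

\smallskip\noindent\textbf{Step IV.} Now $\zeta_1$ and $\zeta_2$ are constant on $J$. After subtracting a constant from $w$, both vanish there. By \eqref{eq:strip1} and \eqref{eq:key2}, $\zeta_1'(y_1)\phi'(y_2)^\top=0$ on $\T\times J$. Hence $\zeta_1'=0$, and so $\zeta_1=0$ on $\T$. Then \eqref{eq:key} and \eqref{eq:strip2} give $\phi'(y_1)\zeta_2'(y_2)^*=0$ on $J\times\T$, so $\zeta_2=0$ on $\T$ as well. Thus what remains of $w$ is zero.
\end{proof}

\section{Proof of the main theorem --- Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Necessity}\label{subsec:nec}

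Let $T$ be a Friedrichs operator satisfying \eqref{eq:bounds}, and let $u=T^{-1}f$. Then $\|f\|_{H^{-1}}^2\le(d+1)M^2\|u\|^2$ and $\mu\|u\|^2\le\re\scp uf$, which gives (G1) for $T^{-1}$.

Next let $U=T^{-1}F$ and $W\in C_c^\infty(\Omega;\Her_N)$. We have $L_1(UW)=(L_1U)W+\sum_kA_kU\partial_kW$. The columns of $UW$ thus lie in $\lW_0$, and \eqref{eq:form} yields
\[
2\re\scp{UW}{L_1U}=\scp{(\dv A)UW}{U}-\sum_k\scp{A_kU\partial_kW}{U}\,.
\]
Since $F=L_1U+CU$, it follows that
\[
|\re\scp{UW}{F}|\le(d+2)M\|W\|_{1,\infty}\|U\|^2\le\frac{(d+2)M}{\mu}\,\|W\|_{1,\infty}\re\scp UF\,.
\]
So $T^{-1}\in\lG_c$ with $c=c(d,\mu,M)$. Both conditions pass to weak limits, and i) follows.

\subsection{Sufficiency}

Let $S\in\lG_c$ and $0<\alpha\le\alpha_0/c$. Here $\alpha_0\le1$ satisfies $e^{4d\alpha_0}\le2$ and will be decreased once more in Step III. Put $C(y)=\alpha+\alpha^{-1}B_0(y)$. The letter $K$ denotes constants depending only on $d$ and $r$. In particular, they do not depend on $N$.

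Let $F=(f_1,\dots,f_N)$ have linearly independent columns in $C_c^\infty(\Omega;\K^r)$, and let $\varepsilon>0$. We prove the following claim.

\smallskip\noindent\textbf{Claim.} \emph{There are $U\in\lH^N$ with $\|U-SF\|\le\varepsilon$ and, for all large integers $m$, Friedrichs operators $T^m$ and functions $v_m$ with the following properties. The coefficients of $T^m$ are smooth, $\dv A^m=0$, $A_k^m=B_k(mx')+O(1/m)$ uniformly, and $C^m=C(mx')$. Moreover, $v_m\rightharpoonup U$ and $\|(T^m)^{-1}F-v_m\|\le\varepsilon$.}

\smallskip
This implies ii). Indeed, take a linearly independent sequence $(f_j)_j$ of test functions with dense span. For each $n$ the claim provides $m_n\ge n$ and an operator $T_n$ with $\|A_k^n-B_k(m_nx')\|_\infty\le1/n$ and $|\scp{(T_n^{-1}-S)f_i}{f_j}|\le1/n$ for $i,j\le n$. As $\|T_n^{-1}\|\le1/\alpha$, the sequence has the $G$-limit $S$.

To prove the claim we build a two-scale field $v(x,y)$ with mean $U$ which obeys the averaged equation and the averaged energy balance. Theorem \ref{thm:cell} then turns it into an approximate solution.

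\smallskip\noindent\textbf{Step I. Smooth data.} Put $\rho_S=F^*(SF)+(SF)^*F$. By (G1), the matrix $\int_\Omega\rho_S$ is positive definite. Since $\varepsilon$ is arbitrary, we may multiply $F$ on the right by an invertible constant matrix, and so assume $\int_\Omega\rho_S=2I_N$. Then, for all $X\in\K^{N\times N}$,
\begin{equation}\label{eq:norm}
\re\scp{SFX}{FX}=|X|^2\,,\qquad\|SFX\|^2+\|FX\|_{H^{-1}}^2\le c|X|^2\,.
\end{equation}
Choose $U\in C_c^\infty(\Omega;\K^{r\times N})$ so close to $SF$ that $\|U-SF\|\le\varepsilon$, that $\|UX\|^2\le2c|X|^2$ for all $X$, and that $\rho=F^*U+U^*F$ satisfies
\begin{equation}\label{eq:rho}
\int_\Omega|\rho-\rho_S|\le\tfrac14\,.
\end{equation}
We extend $F$, $U$, $\rho$ and $\rho_S$ by zero to $\T^d$.

There are $R,Q_1,\dots,Q_d\in C^\infty(\T^d;\K^{r\times N})$ such that
\begin{equation}\label{eq:QR}
\sum_k\partial_kQ_k+R=F-\alpha U\ \text{ on }\overline\Omega\,,\qquad
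\int_{\T^d}\Bigl(|RX|^2+\sum_k|Q_kX|^2\Bigr)\le7c|X|^2\,.
\end{equation}
To see this, solve $R-\Delta R=F-\alpha U$ in $H^1_0(\Omega)$ and put $Q_k=-\partial_kR$. The integral over $\Omega$ then equals $\|(F-\alpha U)X\|_{H^{-1}}^2\le6c|X|^2$. On the torus these functions are smooth. On a Lipschitz domain, approximate $Q$ in $H(\dv;\Omega)$ by restrictions of smooth functions, and redefine $R$ by the equation. Then multiply $Q$ and $R$ by a cut-off which equals one near $\overline\Omega$ and is supported in a sufficiently small neighbourhood of $\overline\Omega$.

\smallskip\noindent\textbf{Step II. The part of $v$ which carries the mean and the fluxes.} Take a smooth real $r\times N$ function with columns in $\lN$ whose profiles are supported in $J_*$ and equal $\phi$ and $\ve_1\phi$ on $J$. It is annihilated by $B_0$. Remove its moments with $\Phi,\Phi_1,\dots,\Phi_d$ and multiply by a small $\eta>0$. This gives a function $v^\sharp(y)$ which satisfies the hypothesis of Theorem \ref{thm:cell} and
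\[
B_0v^\sharp=0\,,\qquad\int_Yv^\sharp=\int_YB_kv^\sharp=0\,,\qquad\int_Y|v^\sharp|^2\le1\,.
\]
Define, on $\T^d\times Y$,
\[
v^0(x,y)=\Phi(y)U(x)+\alpha\,\Phi_0(y)R(x)+\sum_{k=1}^d\Phi_k(y)Q_k(x)+v^\sharp(y)\,.
\]
By Lemma \ref{lem:blocks}(i),
\begin{equation}\label{eq:moments}
\int_Yv^0=U\,,\qquad\int_YB_kv^0=Q_k\quad(k\ge1)\,,\qquad\int_YCv^0=\alpha U+R\,.
\end{equation}
Put $G_0=\int_Y(v^0)^*Cv^0$ and $G_k=\int_Y(v^0)^*B_kv^0$ for $k\ge1$. Note that $(v^0)^*B_0v^0=\alpha^2R^*\Phi_0^\top B_0\Phi_0R$, because $B_0$ annihilates all other terms of $v^0$. Hence \eqref{eq:QR} and the bound on $U$ give
\begin{equation}\label{eq:low}
\int_{\T^d}\int_Y|v^0X|^2\le Kc|X|^2\,,\qquad\int_{\T^d}\tr(X^*G_0X)\le K\alpha c|X|^2\,.
\end{equation}

\smallskip\noindent\textbf{Step III. The hidden energy.} The power not accounted for by $v^0$ is
\[
\rho_0=\rho-\sum_{k=1}^d\partial_kG_k-2G_0\,.
\]
We show that
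\begin{equation}\label{eq:hidden}
\rho_0=\sum_{\omega\in\lO}(\omega\cdot\nabla+2\alpha)E_\omega+\tau
\end{equation}
for some $E_\omega,\tau\in C^\infty(\T^d;\Her_N)$, where each $E_\omega$ is everywhere positive definite, $\tau=0$ on $\overline\Omega$ and $\int_{\T^d}\tau=0$. This is the only place where (G2) is used.

The admissible right-hand sides of \eqref{eq:hidden} form a convex cone in the Fr\'echet space $C^\infty(\T^d;\Her_N)$. The cone is open, because $\omega\cdot\nabla+2\alpha$ is an automorphism of this space. Suppose that $\rho_0$ does not belong to it. By the Hahn--Banach theorem there is a nonzero $\Her_N$-valued distribution $W$ which is non-negative on the cone and satisfies
\begin{equation}\label{eq:sep}
\int_{\T^d}\tr(W\rho_0)\le0\,.
\end{equation}
Varying $\tau$ shows that $W$ equals a single constant on $\T^d\setminus\overline\Omega$. Varying the $E_\omega$ shows that $2\alpha W-\omega\cdot\nabla W\ge0$ for all $\omega\in\lO$. By Lemma \ref{lem:blocks}(ii),
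\[
-4\alpha W\le\partial_kW\le4\alpha W\qquad(1\le k\le d)\,.
\]
In particular $W\ge0$. Apply Gronwall's lemma to mollifications of $\xi^*W\xi$, $\xi\in\K^N$. This gives $W\le e^{4d\alpha}\int W\le2\int W$, so $W$ is a Lipschitz function.

Let $X=(\int W)^{1/2}$, which is not zero. The range of $W(x)$ lies in that of $X$. We can therefore write $W=XW'X$, taking $W'$ to be the identity on $\ker X$, with
\[
0\le W'\le2\,,\qquad\int_{\T^d}W'=I_N\,,\qquad\|\partial_kW'\|_\infty\le8\alpha\,,\qquad\|W'-I_N\|_\infty\le8d\alpha\,.
\]
Let $W_0$ be the constant value of $W'$ outside $\Omega$, or $W_0=I_N$ if $\Omega=\T^d$. Then $W'-W_0$ vanishes outside $\Omega$ and $\|W'-W_0\|_{1,\infty}\le16d\alpha$. By cutting off with the distance to the boundary and mollifying, $W'-W_0$ is a uniform limit of functions in $C_c^\infty(\Omega;\Her_N)$ of norm $\|\cdot\|_{1,\infty}$ at most $K\alpha$. Hence (G2), applied to $FX$, and \eqref{eq:norm} give
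\[
\int\tr(W\rho_S)=2\tr(XW_0X)+2\re\scp{(SFX)(W'-W_0)}{FX}\ge(2-Kc\alpha)|X|^2\,.
\]
Since $|W|\le\tr W\le2|X|^2$, replacing $\rho_S$ by $\rho$ costs at most $\frac12|X|^2$, by \eqref{eq:rho}. Finally, by \eqref{eq:low},
\begin{align*}
\Bigl|\int\tr(W\partial_kG_k)\Bigr|&=\Bigl|\int_{\T^d}\int_Y\tr\bigl(\partial_kW'\,(v^0X)^*B_k(v^0X)\bigr)\Bigr|\le Kc\alpha|X|^2\,,\\
\int\tr(WG_0)&\le2\int\tr(XG_0X)\le Kc\alpha|X|^2\,.
\end{align*}
Altogether $\int\tr(W\rho_0)\ge(\frac32-K\alpha_0)|X|^2$. We fix $\alpha_0$ so that $K\alpha_0\le1$. This contradicts \eqref{eq:sep} and proves \eqref{eq:hidden}.

\smallskip\noindent\textbf{Step IV. The part of $v$ which carries the hidden energy.} Choose successively unit vectors $\varphi_{\omega,j}\in\lN_\omega$, for $\omega\in\lO$ and $1\le j\le N$, subject to the following condition in $L^2(Y;\R^r)$. The new vector is orthogonal to $\theta,B_1\theta,\dots,B_d\theta$ whenever $\theta$ is a constant, a column of $\Phi,\Phi_0,\dots,\Phi_d,v^\sharp$, or a previously chosen vector. These are finitely many linear conditions in an infinite-dimensional space. The matrices $H_\omega=(\varphi_{\omega,1},\dots,\varphi_{\omega,N})$ satisfy
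\[
B_0H_\omega=0\,,\qquad\int_YH_\omega^\top H_{\omega'}=\delta_{\omega\omega'}I_N\,,\qquad\int_YH_\omega^\top B_kH_{\omega'}=\omega_k\delta_{\omega\omega'}I_N\,.
\]
Define the smooth function
\[
v(x,y)=v^0(x,y)+\sum_{\omega\in\lO}H_\omega(y)E_\omega(x)^{1/2}\,.
\]
All its terms except $v^\sharp$ have profiles vanishing on $J_*$. So $v(x,\cdot)$ satisfies the hypothesis of Theorem \ref{thm:cell} for every $x$. By orthogonality, \eqref{eq:moments} also holds for $v$, and
\begin{equation}\label{eq:quad}
\int_Yv^*B_kv=G_k+\sum_\omega\omega_kE_\omega\,,\qquad\int_Yv^*Cv=G_0+\alpha\sum_\omega E_\omega\,.
\end{equation}
Let
\[
g(x,y)=F(x)-\sum_{k=1}^dB_k(y)\partial_{x_k}v-C(y)v\,.
\]
By \eqref{eq:QR} and \eqref{eq:moments}, $\int_Yg=0$ on $\overline\Omega$. By \eqref{eq:hidden} and \eqref{eq:quad},
\begin{equation}\label{eq:balance}
\int_Y(v^*g+g^*v)=\rho-\sum_{k=1}^d\partial_{x_k}\int_Yv^*B_kv-2\int_Yv^*Cv=\tau\quad\text{on }\T^d\,.
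\end{equation}
Thus $g(x,\cdot)$ satisfies \eqref{eq:compat} for every $x\in\overline\Omega$.

\smallskip\noindent\textbf{Step V. Approximate solutions.} Let $\delta>0$. At each point of $\overline\Omega$, Theorem \ref{thm:cell} provides a pair $(\psi,\Psi)$ with error less than $\delta$. By continuity the same pair works at nearby points. The expression $\lA\psi+\{\Psi,v\}$ is linear in the pair and involves only $y$-derivatives. A finite partition of unity in $x$ therefore gives smooth $\psi(x,y)$ and Hermitian $\Psi(x,y)$ on $\T^d\times Y$ with
\[
\|\lA\psi+\{\Psi,v\}-g\|_{L^2(Y)}<\delta\qquad(x\in\overline\Omega)\,.
\]
Put $\Psi_m(x)=m^{-2}\Psi(x,mx')$ and
\[
A_1^m=B_1(mx')+\partial_2\Psi_m\,,\qquad A_2^m=B_2(mx')-\partial_1\Psi_m\,,\qquad A_k^m=B_k(mx')\quad(k\ge3)\,.
\]
Then $\dv A^m=0$ and $A^m_k=B_k(mx')+O(1/m)$. Let $T_1^m=\sum_kA_k^m\partial_k+C(mx')$ and
\[
v_m(x)=v(x,mx')+m^{-1}\psi(x,mx')\,.
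\]
The term of order $m$ in $T_1^mv_m$ is $m\lA v=0$. Collecting the terms of order one, we find
\[
T_1^mv_m-F=\bigl(\lA\psi+\{\Psi,v\}-g\bigr)(x,mx')+O(1/m)
\]
uniformly in $x$. Averaging over the fast variable gives
\begin{equation}\label{eq:approx}
\limsup_{m\to\infty}\|T_1^mv_m-F\|\le\delta\,,\qquad v_m\rightharpoonup\int_Yv=U\,.
\end{equation}

\smallskip\noindent\textbf{Step VI. The boundary condition.} It remains to find a subspace satisfying (V) for $T_1^m$ which contains the columns of $v_m$. On the torus there is nothing to do. Otherwise, integrate \eqref{eq:balance} over $\T^d$. Since $\int\tau=0$ and $\rho=0$ outside $\Omega$,
\[
\int_\Omega\rho-2\int_\Omega\int_Yv^*Cv=2\int_{\T^d\setminus\Omega}\int_Yv^*Cv\ge2\alpha\int_{\T^d\setminus\Omega}\sum_\omega E_\omega\ge\lambda I_N
\]
for some $\lambda>0$ independent of $\delta$. For $\xi\in\K^N$ we have
\[
\iscp{v_m\xi}{v_m\xi}=2\re\scp{T_1^mv_m\xi}{v_m\xi}-2\scp{C(mx')v_m\xi}{v_m\xi}\,.
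\]
Using \eqref{eq:approx} and averaging once more, we obtain
\[
\liminf_{m\to\infty}\ \min_{|\xi|=1}\iscp{v_m\xi}{v_m\xi}\ge\lambda-2\delta\|v\|_{L^2(\Omega\times Y)}\,.
\]
For small $\delta$ the right-hand side is positive. Then, for large $m$, Theorem \ref{thm:known}(iii) gives the required subspace.

Let $T^m$ be the resulting Friedrichs operator. Since $\|(T^m)^{-1}\|\le1/\alpha$, \eqref{eq:approx} yields $\|(T^m)^{-1}F-v_m\|\le2\delta/\alpha$ for large $m$. Taking $\delta\le\alpha\varepsilon/2$ proves the claim, and with it Theorem \ref{thm:main}. \qed

\section{Examples and memory effects}\label{sec:ex}

\subsection{Which operators are limits}

In this subsection $d,r\ge2$ unless stated otherwise. We call an invertible operator $T$ \emph{attainable} if $T^{-1}$ is the $G$-limit of a bounded sequence.

\begin{example}
Let $L=L_1|_\lV$ with $\lV$ satisfying (V). Let $C\in\mathcal L(\lH)$ be any operator, local or not, such that $C+\frac12\dv A$ is coercive. Then $L+C$ is bijective \cite[Subsection 2.2]{BEW}. The computation in Subsection \ref{subsec:nec} uses only this coercivity and the boundedness of $C$, so $L+C$ is attainable. Thus the whole class of nonlocal operators in \cite[Section 5]{BEW} is generated from local ones once the principal part may oscillate.
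\end{example}

\begin{example}
Let $0\le s\le1$, and let $V$ be the interpolation space $[\lH,H^1_0]_s$. Every bounded coercive operator $T:V\to V^*$, restricted to $T^{-1}\lH$, is attainable. Indeed, for $u=T^{-1}f$ both $\|u\|$ and $\|f\|_{H^{-1}}$ are bounded by a multiple of $\|u\|_V$, which gives (G1). By interpolation, $\|UW\|_{V^N}\le K\|W\|_{1,\infty}\|U\|_{V^N}$ with $K$ independent of $N$, which gives (G2).

In particular $1+(-\Delta)^s$ is attainable, and so is every coercive second-order system in divergence form with bounded coefficients and Dirichlet or periodic conditions. An abstract Friedrichs operator satisfies $\re\scp{Tu}{u}\le\lambda\|u\|^2$ on a dense subspace, and $1-\Delta$ does not. So the limit need not come from an abstract Friedrichs operator, which answers the question in \cite{BEW}.
\end{example}

Let $\Omega=\T^d$ and $\K=\C$. For $a:\Z^d\to\R$, let $a(D)$ be the Fourier multiplier with symbol $a$. We call $a$ \emph{operator Lipschitz} if there is $c$ such that
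\begin{equation}\label{eq:OL}
\bigl\|\bigl((a(\lambda^i)-a(\lambda^j))X_{ij}\bigr)\bigr\|\le c\max_k\bigl\|\bigl((\lambda^i_k-\lambda^j_k)X_{ij}\bigr)\bigr\|
\end{equation}
in operator norm, for all $N$, all $\lambda^1,\dots,\lambda^N\in\Z^d$ and all $X\in\C^{N\times N}$. This is the commutator form of the usual notion; see \cite{AP}.

\begin{corollary}
The operator $1+ia(D)$ is attainable if and only if $a$ is operator Lipschitz.
\end{corollary}

\begin{proof}
Here $\re\scp{Tu}{u}=\|u\|^2$. So (G2) says that the commutator of $a(D)$ with $U\mapsto UW$ is bounded, as a form, by a constant times $\|W\|_{1,\infty}$.

If \eqref{eq:OL} holds, apply it to the finite sections of the matrix of $U\mapsto UW$ in the Fourier basis. The matrices on the right are then finite sections of $U\mapsto U\partial_kW/(2\pi i)$, and (G2) follows. Also $|a(\lambda)|\le|a(0)|+c|\lambda|$, which gives (G1).

Conversely, assume (G2). It suffices to prove \eqref{eq:OL} for Hermitian $X$. Put $W_{ji}(x)=X_{ij}e^{2\pi i(\lambda^i-\lambda^j)\cdot x}$. Then $\|\partial_kW\|_\infty$ is $2\pi$ times the $k$-th norm on the right of \eqref{eq:OL}. Subtracting the mean of $W$ does not change the commutator and ensures $\|W\|_{1,\infty}\le d\max_k\|\partial_kW\|_\infty$. Testing with the columns $u_j=\xi_je^{2\pi i\lambda^j\cdot x}\ve_1$, $\xi\in\C^N$, gives \eqref{eq:OL}.
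\end{proof}

\begin{example}
For $a(\lambda)=|\lambda|$, homogeneity and density would turn \eqref{eq:OL} into an estimate $\|\,|H|X-X|H|\,\|\le c\|HX-XH\|$ for all Hermitian matrices $H$, where now $|H|=(H^2)^{1/2}$. This is false by a theorem of McIntosh \cite{Mc}. Hence $1+i|D|$ is not attainable. Yet its inverse satisfies (G1), and it satisfies (G2) for $N=1$, since the commutator of $|D|$ with a scalar Lipschitz function is bounded on $L^2$ by Calder\'on's theorem \cite{Ca}. Matrix-valued weights are therefore indispensable.
\end{example}

\begin{remark}\label{rem:sharp}
Neither $d\ge2$ nor $r\ge2$ can be dropped from Theorem \ref{thm:main}. Let $\Omega$ be the torus.

If $d=1$, the matrices $A^n$ are uniformly Lipschitz and converge uniformly to some $A$ along a subsequence. For a $G$-limit $S$ we then have $f=(ASf)'+h$ with $\|h\|^2\le M^2\mu^{-1}\re\scp{Sf}{f}$. For $S=(1-\partial^2)^{-1}$ this would bound the $H^2$ norm by the $H^1$ norm.

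If $r=1$, integration along characteristics bounds $T_n^{-1}$ uniformly on $L^p$ for some $p>2$ depending on $\mu$ and $M$. On the other hand, $S=1+\scp{\cdot}{h}h$ belongs to some $\lG_c$ for every $h\in L^2$. If $h\ge0$ lies in no $L^p$ with $p>2$, then $S$ is bounded on none of these spaces.
\end{remark}

\subsection{A fixed principal part}

We end with the setting of \cite{BV,BEW}, for any $d,r\ge1$. Let the $A_k$ be constant, let $\lV$ satisfy (V), and put $L=L_1|_\lV$. For $0<\alpha<\beta$, let $\mathcal F_{\alpha,\beta}$ be the set of $C\in\mathcal L(\lH)$ with $\re\scp{Cu}{u}\ge\max\{\alpha\|u\|^2,\beta^{-1}\|Cu\|^2\}$ for all $u$. By the main theorem of \cite{BEW}, every sequence $(C_n)_n$ in $\mathcal F_{\alpha,\beta}$ has a subsequence along which $(L+C_n)^{-1}\to(L+C)^{-1}$ in the weak operator topology, with $C\in\mathcal F_{\alpha,\beta}$.

In \cite{BV}, locality of $C$ is obtained from a further compactness hypothesis. Compensated compactness, which is the tool suggested there, turns out to give the exact condition. Let $\pi(\xi)$ be the orthogonal projection onto the kernel of $A(\xi)=\sum_k\xi_kA_k$.

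\begin{theorem}\label{thm:local}
The following are equivalent.
\begin{enumerate}
\item[i)] Whenever the $C_n\in\mathcal F_{\alpha,\beta}$ are multiplication operators, so is every limit $C$.
\item[ii)] $\pi(\xi)A_k\pi(\xi)=0$ for all $\xi\in\R^d\setminus\{0\}$ and all $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume ii). Let $u\in\lV$, $f=(L+C)u$ and $u_n=(L+C_n)^{-1}f$. Then $u_n\rightharpoonup u$, $Lu_n\rightharpoonup Lu$ and $C_nu_n\rightharpoonup Cu$ in $\lH$. Tartar's quadratic theorem \cite{T79} states that, for $u_n\rightharpoonup u$ in $L^2$ with $L_1u_n$ bounded in $L^2$, every real quadratic form vanishing on $\bigcup_{\xi\ne0}\ker A(\xi)$ converges along $(u_n)_n$ in the sense of distributions. Hence $u_n^*A_ku_n\to u^*A_ku$, and so
\[
\re u_n^*C_nu_n=\re u_n^*f-\tfrac12\sum_k\partial_k(u_n^*A_ku_n)\longrightarrow\re u^*Cu
\]
in the sense of distributions. The left-hand side is at least $\beta^{-1}|C_nu_n|^2$ almost everywhere. By lower semicontinuity $|Cu|^2\le\beta\re u^*Cu$, so $|Cu|\le\beta|u|$ almost everywhere. By density this holds for all $u\in\lH$. Thus $C$ commutes with multiplication by characteristic functions, and is a multiplication operator.

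Now suppose that ii) fails for some $\xi$ and $k$, and write $\pi=\pi(\xi)$. There are $\kappa\ne0$ and $h_0=\pi h_0\ne0$ with $\pi A_kh_0=\kappa h_0$. Let $\chi$ be the $1$-periodic function equal to $1$ on $[0,\frac12)$ and to $-1$ on $[\frac12,1)$, and let $\widetilde\chi$ be a primitive of $\chi$. With $c_0=(\alpha+\beta)/2$ and $\theta=(\beta-\alpha)/2$, put
\[
C_n(x)=c_0+\theta\chi(n\xi\cdot x)\,,\qquad x\in\Omega\cap(0,1)^d\,,
\]
and let $C$ be a limit along a subsequence. Choose a test function $h=\pi h$ on $\Omega\cap(0,1)^d$ which equals $e^{-c_0x_k/\kappa}h_0$ on some ball. Put $u=-\theta^{-1}(\pi Lh+c_0h)$, and choose a test function $\psi$ with $A(\xi)\psi=-(1-\pi)Lh$. The functions
\[
v_n=u+\chi(n\xi\cdot x)h+n^{-1}\widetilde\chi(n\xi\cdot x)\psi
\]
lie in $\lW_0$, because $A(\xi)h=0$, and converge weakly to $u$. They satisfy
\[
(L+C_n)v_n=Lu+c_0u+\theta h+O(1/n)\,.
\]
Hence $Cu=c_0u+\theta h$. On the ball we have $u=0$ and $Cu=\theta h\ne0$, so $C$ is not a multiplication operator.
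\end{proof}

\begin{remark}
Condition ii) involves neither the domain nor the boundary condition. It holds if $A(\xi)$ has constant rank for $\xi\neq0$, as one sees by differentiating $A(\xi)\pi(\xi)=0$ and multiplying by $\pi(\xi)$. It also holds for the heat equation in first-order form, where the rank is not constant. It fails for $L=\partial_t$ on a space-time domain, which is the example of \cite{T90} revisited in \cite{BEW}, and for the wave and Maxwell systems in space-time.
\end{remark}

\end{document}
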